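\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Sums of Five Cubic Figurate Numbers]{Representations by Five Cubic Figurate Numbers: Pollock's Tetrahedral Conjecture with Small Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pollock conjectured that five tetrahedral numbers suffice to represent every positive integer. We prove that five suffice for every large integer $N$ if they may be given positive integer weights of size at most $\exp((\log\log N)^{C})$. The same holds for cubes, and for every primitive cubic polynomial with positive leading coefficient. We also prove that every large $N$ is an unweighted sum of five centered pyramidal numbers whose orders obey the same bound.
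\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Pollock \cite{Pollock} attached an additive conjecture to each Platonic solid. The case of the cube is classical. Basak, Dong, Saettone and Zaharescu \cite{BDSZ} have corrected and proved the conjectures for the icosahedron and the dodecahedron, and Brady \cite{Brady} has reduced the one for the octahedron to a finite computation. The tetrahedral conjecture is of a different nature, since it allows only five summands, and it is open even for large integers. In this paper we reach five summands, at the cost of very small weights. We first state the results. For positive integers $n$ and $a\ge3$, let
\begin{equation}\label{eq:defs}
T_n=\frac{n(n+1)(n+2)}{6}\qquad\text{and}\qquad C^{(a)}_n=a\,\frac{n^3-n}{6}+n
\end{equation}
be the $n$-th tetrahedral number and the $n$-th centered pyramidal number of order $a$ (see \cite{Deza}). The orders $4$ and $6$ give the octahedral numbers and the cubes. In all our theorems, $C$ is an absolute constant.

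\begin{thm}\label{thm:tetra}
Every sufficiently large integer $N$ can be written as
\[
N=aT_{x_1}+aT_{x_2}+bT_{x_3}+bT_{x_4}+cT_{x_5},
\]
where $x_1,\dots,x_5,a,b,c$ are positive integers and $a,b,c\le\exp\big((\log\log N)^{C}\big)$.
\end{thm}

\begin{thm}\label{thm:centered}
Every sufficiently large integer $N$ is a sum of five centered pyramidal numbers, each of order at most $\exp\big((\log\log N)^{C}\big)$.
\end{thm}

These should be compared with the conjecture itself.

\begin{conj}[Pollock]\label{conj:pollock}
Five tetrahedral numbers, or fewer, suffice to represent any positive integer.
\end{conj}

For large $N$, Conjecture \ref{conj:pollock} would follow from Theorem \ref{thm:tetra} with $a=b=c=1$. We do not prove this, and Remark \ref{rem:weights} explains where the weights are used. Theorem \ref{thm:tetra} is a special case of the next result, which covers all five Platonic sequences. An integer-valued polynomial is called \emph{primitive} if no prime divides all of its values.

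\begin{thm}\label{thm:general}
Let $f$ be a primitive integer-valued cubic polynomial with positive leading coefficient. Then every integer $N\ge N_0(f)$ can be written as
\begin{equation}\label{eq:main}
N=a\big(f(x_1)+f(x_2)\big)+b\big(f(x_3)+f(x_4)\big)+c\,f(x_5),
\end{equation}
where $x_1,\dots,x_5,a,b,c$ are positive integers and $a,b,c\le\exp\big((\log\log N)^{C}\big)$.
\end{thm}

In this generality some weights are necessary, because there are primitive cubics that take only the values $0$ and $1$ modulo $8$; see \cite[Section 1]{Brady}.

Let us review what was known. Watson \cite{Watson} showed that eight tetrahedral numbers represent every positive integer, and the computations of Chou and Deng \cite{ChouDeng} confirm Conjecture \ref{conj:pollock} up to $4\cdot10^{10}$. For large integers, Hua \cite{Hua} obtained eight summands for general cubic polynomials. Linnik \cite{Linnik43} obtained seven for cubes, and Brady \cite{Brady} obtained seven for a wide class of cubics that includes the tetrahedral numbers. Subtracting the largest possible tetrahedral number four times gives the representation in Theorem \ref{thm:tetra} with $c\ll N^{16/81}$. We know of no published result that reaches five summands for all large $N$ with weights $N^{o(1)}$.

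Such weights do not bring the problem within the usual range of the circle method. Square-root cancellation on the minor arcs can succeed only when there are more than $N^2$ choices for the variables, and in \eqref{eq:main} there are only $N^{5/3+o(1)}$ choices, weights included. Linnik's method, which underlies \cite{Brady} and the eight-summand theorems of \cite{BDSZ}, turns three pairs of summands into a ternary quadratic form and uses the remaining summands to solve a congruence. With five summands only a binary form is available. A fixed definite binary form represents a set of density zero, and the candidates supplied by the congruence are far too sparse for a sieve to find an element of that set among them.

Our approach is to choose the binary form \emph{after} the number that it has to represent. When the two pairs in \eqref{eq:main} have a common center, that number depends on $a$ and $b$ only through $a+b$. So we fix $a+b$ and let the discriminant vary. Three further ingredients complete the proof. First, the large sieve shows that a suitable discriminant exists unless the number has too many prime factors or has a divisor in a very thin exceptional set. Second, we build the modulus of the congruence from many small primes at which the cubic has three roots. The roots are then well enough distributed to control the number of prime factors. Third, a determinant and resultant argument rules out exceptional divisors that lie far beyond this range of equidistribution.

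Several of these ideas have antecedents. Heath-Brown \cite{HB} varied the coefficients of a ternary form in his work on square-full numbers. The representation of integers by a family of binary forms of small discriminant is studied by Green and Soundararajan \cite{GS} and by Soundararajan and Vargas \cite{SV}. Covering a group by random products goes back to Erd\H{o}s and R\'enyi \cite{ER}; for class groups compare Bourgain and Fuchs \cite{BF}. Applying the large sieve to a high power of a short sum is Linnik's device \cite{Linnik42}. That the Chinese Remainder Theorem produces equidistribution of roots was discovered by Hooley \cite{Hooley} and developed by Kowalski and Soundararajan \cite{KS}; here we need a version in which the polynomial depends on $N$. The determinant step is modeled on Bombieri and Pila \cite{BP}.

\subsection*{Structure of the Paper}
Section \ref{sec:setup} contains the basic identity, the results that we quote, and the choice of parameters. Sections \ref{sec:forms1} and \ref{sec:forms2} construct the family of binary forms and give a criterion for representation by one of its members. The cubic congruence occupies Sections \ref{sec:cong1}, \ref{sec:cong2} and \ref{sec:cong3}. The theorems are deduced in Section \ref{sec:proofs}.

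\subsection*{General Notation}
\begin{itemize}
\item The integer $N$ is large in terms of $f$, and $\lambda=\log\log N$. Implied constants may depend on $f$, and $o(1)$ refers to $N\to\infty$.
\item The letters $p$ and $\ell$ denote primes, and $\omega(n)$ is the number of distinct prime factors of $n$.
\item We put $e(x)=e^{2\pi ix}$. A bar denotes an inverse to the modulus at hand, and $(\frac{\cdot}{\cdot})$ is the Jacobi--Kronecker symbol.
\item The symbols $\PP$ and $\E$ denote probability and expectation.
\end{itemize}

\section{Setup for Linnik's Method}\label{sec:setup}
Fix $f$ as in Theorem \ref{thm:general}. Then $6f\in\Z[x]$, and
\[
f''(x)=f(x+1)-2f(x)+f(x-1)=Ax+B
\]
with integers $A>0$ and $B$. Put $g=\gcd(A,B)$, $A=gA_1$, $B=gB_1$ and $\xi=-B/A$. Fix a positive integer $q_0\equiv B_1\bmod A_1$, and let
\[
\Delta=120Aq_0 .
\]
If $p\nmid\Delta$, then $\xi$ and the coefficients of $f$ are $p$-integral, and $f$ has degree three modulo $p$.

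Let $m$ be an integer and $q=A_1m+B_1$. Taylor's formula gives
\begin{equation}\label{eq:pair}
a\big(f(m+X)+f(m-X)\big)+b\big(f(m+Y)+f(m-Y)\big)=2(a+b)f(m)+gq\,(aX^2+bY^2).
\end{equation}
Suppose that $u,v,S$ are positive integers with $u+v\mid S$, and set
\begin{equation}\label{eq:ab}
a=\frac{uS}{u+v},\qquad b=\frac{vS}{u+v},\qquad X=X_0+vY_0,\qquad Y=X_0-uY_0 .
\end{equation}
Then
\begin{equation}\label{eq:compose}
a+b=S\qquad\text{and}\qquad aX^2+bY^2=S\,(X_0^2+uvY_0^2).
\end{equation}
Our task is therefore to find $m$ and $z$ for which $N-cf(z)-2Sf(m)$ equals $gqS$ times a value of any one of the forms $X_0^2+uvY_0^2$.

We quote three groups of standard results.

\begin{lem}\label{lem:FL}
Let $\mathcal A$ be a finite set, with a subset $\mathcal A_p$ for each $p$ in some set of primes not exceeding $\zeta$. For squarefree $d$ composed of these primes, suppose that $|\bigcap_{p\mid d}\mathcal A_p|=X\varrho(d)+r_d$, where $\varrho$ is multiplicative and $0\le\varrho(p)\le\min(1/2,3/p)$. Then, for $\sigma\ge1$, the number of elements of $\mathcal A$ in no $\mathcal A_p$ is
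\[
X\prod_p(1-\varrho(p))\,\big(1+O(e^{-\sigma})\big)+O\Big(\sum_{d\le\zeta^\sigma}|r_d|\Big),
\]
with absolute implied constants.
\end{lem}
\begin{proof}
This is the fundamental lemma of the sieve; see \cite[Chapter 6]{IK}.
\end{proof}

Let $-D$ be a negative fundamental discriminant and $\psi$ a character of the class group of $\Q(\sqrt{-D})$. Write $\vartheta_\psi(n)$ for the sum of $\psi(\mathfrak a)$ over the ideals $\mathfrak a$ of norm $n$. If $\psi$ is not real, then $\vartheta_\psi$ is the coefficient sequence of a cuspidal newform of weight one and level $D$.

\begin{lem}\label{lem:LS}
Let $R\ge2$, and let $\alpha_n$ be complex numbers.
\begin{enumerate}
\item[(i)] As $\chi$ runs over the primitive Dirichlet characters of conductor at most $R$,
\[
\sum_\chi\Big|\sum_{n\le x}\alpha_n\chi(n)\Big|^2\le(x+R^2)\sum_{n\le x}|\alpha_n|^2 .
\]
\item[(ii)] There is an absolute constant $C_0\ge2$ with the following property. If $x\ge R^{C_0}$ and $\eta>0$, then, as $\vartheta$ runs over the distinct newforms $\vartheta_\psi$ with $\psi$ not real and $D\le R$,
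\[
\sum_\vartheta\Big|\sum_{n\le x}\alpha_n\vartheta(n)\Big|^2\ll_\eta x^{1+\eta}\sum_{n\le x}|\alpha_n|^2 .
\]
\end{enumerate}
\end{lem}
\begin{proof}
For (i) see \cite[Theorem 7.13]{IK}. Part (ii) is a case of Duke and Kowalski \cite[Theorem 4]{DK}. Their theorem applies because these forms satisfy the Ramanujan bound, have the same component at infinity, and number at most $R^2$.
\end{proof}

\begin{lem}\label{lem:primes}
\textup{(i)} For fixed $E>1$, the number of positive integers up to $x$ with no prime factor above $(\log x)^E$ is $x^{1-1/E+o(1)}$ as $x\to\infty$.

\textup{(ii)} There is an absolute constant $\theta<1$ such that, for $y$ large and $y^\theta\le h\le y$, the interval $(y,y+h]$ contains $\gg h/\log y$ primes $p\equiv1\bmod\Delta$.
\end{lem}
\begin{proof}
See \cite[Section 7.1]{MV} for (i). Part (ii) is Hoheisel's theorem in a fixed progression; see \cite[Chapter IX]{Prachar}.
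\end{proof}

We now fix the parameters. Let $\kappa\in(0,1)$ be the absolute constant of Lemma \ref{lem:family} below. Choose an absolute constant $\eps>0$ with
\begin{equation}\label{eq:eps}
\eps\le\kappa/6000,\qquad 2\eps(2C_0+1)<\kappa/2,\qquad\eps<1-\theta .
\end{equation}
Put $C_1=5/\eps$ and
\begin{equation}\label{eq:HS}
H=(\log N)^{1000C_1/\eps},\qquad w=(\log H)^{2/\eps},\qquad S=\prod_{p\le w}p^{\lfloor\log H/\log p\rfloor},\qquad M=4gq_0S .
\end{equation}
Thus $\log M\ll\lambda^{1+2/\eps}$. Next let
\begin{equation}\label{eq:Q}
m^*=\Big(\frac{2N}{AS}\Big)^{1/3},\qquad Q=\frac{A_1m^*}{q_0},\qquad t=\lceil50\log H\rceil,\qquad r=\Big\lfloor\frac{\log Q}{C_1\lambda}\Big\rfloor-t,
\end{equation}
and put $y=Q^{1/(r+t)}$ and $L=e^{r/30}$. Then
\begin{equation}\label{eq:sizes}
y\sim(\log N)^{C_1},\qquad r\sim\frac{\log N}{3C_1\lambda},\qquad w<y<2y<H^\kappa .
\end{equation}
Every quantity of size $\exp(\lambda^{O(1)})$ is $L^{o(1)}$.

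\section{Binary Forms : Part I}\label{sec:forms1}
In this section we find many discriminants that are allowed in \eqref{eq:compose}. We then construct a single integer $W$ that controls the class groups of most of them.

Let $\mathcal D_0$ be the set of squarefree integers $D$ that have no prime factor $p\le H^\kappa$ and admit a factorization
\begin{equation}\label{eq:D}
D=uv,\qquad s=u+v\le H,\qquad \Delta\mid s,\qquad s\mid S,\qquad u,v>s/3 .
\end{equation}
The prime factors of such a $D$ lie in $(H^\kappa,H)$, and there are at most $2/\kappa$ of them. Since $-D\equiv u^2\bmod\Delta$ and $8\mid\Delta$, the number $-D$ is a fundamental discriminant congruent to $1$ modulo $8$, and
\begin{equation}\label{eq:split}
\text{every prime dividing $\Delta$ splits in $\Q(\sqrt{-D})$.}
\end{equation}

\begin{lem}\label{lem:family}
If $\kappa$ is a sufficiently small absolute constant, independent of $\eps$, then $|\mathcal D_0|\ge2H^{2-\eps}$.
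\end{lem}
\begin{proof}
By Lemma \ref{lem:primes}(i), there are at least $H^{1-\eps/2+o(1)}$ integers $n\le H/\Delta$ with no prime factor above $w$. Multiplying $\Delta n$ by a power of $2$ moves it into $(H/2,H]$, and this map is $O(\log H)$-to-one. So $S$ has at least $H^{1-\eps/2+o(1)}$ divisors $s\in(H/2,H]$ that are multiples of $\Delta$.

Fix such an $s$, and remove from $(s/3,2s/3)$ those $u$ for which $u(s-u)$ has a prime factor $p\le H^\kappa$. Here $\varrho(p)=1/p$ if $p\mid s$ and $\varrho(p)=2/p$ otherwise, and $r_d\ll d$. Lemma \ref{lem:FL} with $\sigma=1/(3\kappa)$ leaves $\gg H/\log^2H$ values of $u$, provided that $\kappa$ is small. For these, $u$ and $v=s-u$ are coprime, because all prime factors of $s$ are at most $w$. Both are squarefree with $O(H^{1-\kappa})$ exceptions. Each $D$ has $O(1)$ factorizations, so $|\mathcal D_0|\ge H^{2-\eps/2+o(1)}$.
\end{proof}

\begin{lem}\label{lem:W}
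Let $\mathcal P_0$ be a set of at least $y^{1-\eps}$ primes in $(y,2y]$. There are a product $W$ of $t$ distinct primes from $\mathcal P_0$ and a set $\mathcal D\subset\mathcal D_0$ with $|\mathcal D|\ge H^{2-\eps}$ such that, for each $D\in\mathcal D$, every square in the class group of $\Q(\sqrt{-D})$ contains an integral ideal of norm $W^2$.
\end{lem}
\begin{proof}
Let $\ell$ be uniformly distributed on $\mathcal P_0$, and call a multiplicative function $\vartheta$ \emph{biased} if $|\E\vartheta(\ell)|>1/8$. Let $j$ be least with $y^j\ge H^{2C_0}$. Then $j=O(1)$ and $x=(2y)^j\ll H^{2C_0+1}$. Let $\alpha_n$ be the indicator of the products of $j$ distinct primes from $\mathcal P_0$. If $\vartheta$ is biased and $|\vartheta(\ell)|\le2$ on $\mathcal P_0$, then
\[
j!\,\Big|\sum_n\alpha_n\vartheta(n)\Big|\ge\big(|\mathcal P_0|/8\big)^j-O\big(|\mathcal P_0|^{j-1}\big)\gg|\mathcal P_0|^j .
\]
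Apply Lemma \ref{lem:LS} with $R=H^2$. The number of biased characters and newforms of conductor at most $H^2$ is $\ll x^{1+\eps}|\mathcal P_0|^{-j}\ll x^{2\eps}=o(H^{\kappa/2})$.

Remove $D$ from $\mathcal D_0$ if it is the level of a biased newform, or if it has a divisor $U>1$ with $(\frac\cdot U)$ biased. Such a $U$ exceeds $H^\kappa$, so at most $H^{2-\kappa/2}$ elements are removed. Let $\mathcal D$ be the set that remains. For $D\in\mathcal D$ we have
\begin{equation}\label{eq:unbiased}
\Big|\E\leg{-D}{\ell}\Big|\le\frac14\qquad\text{and}\qquad|\E\vartheta_\psi(\ell)|\le\frac14\quad(\psi\ne1).
\end{equation}
Indeed $(\frac{-D}\ell)=(\frac\ell D)$, and a real $\psi\neq1$ is a genus character, for which $\vartheta_\psi(\ell)=(\frac\ell U)+(\frac\ell V)$ with $D=UV$ and $U,V>1$.

No prime of $\mathcal P_0$ divides $D$. Define
\[
\phi_\psi(\ell)=\frac34-\frac14\leg{-D}{\ell}+\frac14\vartheta_\psi(\ell).
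\]
This equals $1$ if $\ell$ is inert, and $\frac14(2+\psi(\mathfrak l)+\psi(\mathfrak l)^{-1})\ge0$ if $(\ell)=\mathfrak l\mathfrak l'$ splits. By \eqref{eq:unbiased}, $\E\phi_\psi(\ell)\le7/8$ for $\psi\ne1$. Choose $\ell_1,\dots,\ell_t$ independently from $\mathcal P_0$. Each class number is at most $H^2$, so
\[
\E\sum_{D\in\mathcal D}\sum_{\psi\ne1}\prod_{i\le t}\phi_\psi(\ell_i)\le H^4(7/8)^t\le H^{-2}.
\]
The $\ell_i$ are distinct with probability $1-o(1)$. We may therefore fix distinct $\ell_i$ for which the double sum is less than $1$. Put $W=\ell_1\cdots\ell_t$.

Let $D\in\mathcal D$, and write $(\ell_i)=\mathfrak l_i\mathfrak l_i'$ for those $\ell_i$ that split. Let the $\eta_i$ be independent and equal to $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. The class of $\prod\mathfrak l_i^{\eta_i}$ has Fourier coefficients $\prod_i\phi_\psi(\ell_i)$. By Fourier inversion it takes every value in the class group with positive probability. Its square is the class of
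\[
\prod_{\ell_i\text{ split}}\mathfrak l_i^{\,1+\eta_i}(\mathfrak l_i')^{1-\eta_i}\prod_{\ell_i\text{ inert}}(\ell_i),
\]
which is an integral ideal of norm $W^2$.
\end{proof}

\section{Binary Forms : Part II}\label{sec:forms2}
Let $W$ and $\mathcal D$ be as in Lemma \ref{lem:W}. Call a positive integer $k\le N$ \emph{suitable} if
\begin{equation}\label{eq:suitable}
k=\delta k_1k_2^2,
\end{equation}
where $\delta$ is a squarefree divisor of $\Delta$, and $k_1>1$ is squarefree, has no prime factor $p\le H$, and satisfies $2^{\omega(k_1)}\le H^\eps$. The next lemma is our criterion for representation.

\begin{lem}\label{lem:criterion}
There is a set $\mathcal E$ of positive integers, with
\begin{equation}\label{eq:thin}
|\mathcal E\cap[1,X]|\ll X^{1/200}\qquad(H\le X\le2N),
\end{equation}
that has the following property. If $k$ is suitable and no divisor $d>1$ of $k_1$ lies in $\mathcal E$, then
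\[
4W^2k=X_0^2+DY_0^2
\]
for some $D\in\mathcal D$ and some integers $X_0,Y_0$.
\end{lem}
\begin{proof}
For primitive real characters $\chi,\chi'$, put
\[
\Sigma(\chi)=\sum_{D\in\mathcal D}\chi(D),\qquad\Sigma(\chi,\chi')=\sum_{\substack{UV\in\mathcal D\\U,V>1}}\chi(U)\chi'(V).
\]
Call a character or a pair \emph{large} if its sum has absolute value at least $H^{2-3\eps}$. The conductor of a pair is the product of the two conductors. Let $\mathcal E$ consist of those $d$ for which $d\delta'$ is the conductor of a large character or a large pair, for some $\delta'\mid\Delta$.

\medskip\noindent\textbf{Step 1 : the size of $\mathcal E$.}
Put $R=\Delta X$ and $j=\lceil2\log R/(\kappa\log H)\rceil$, so that $j\le\log N$. If $(\chi,\chi')$ is large, then one of $O(\log H)$ dyadic ranges $U_0<U\le2U_0$ contributes at least $H^{2-4\eps}$ in absolute value. Fix this range and let $V_0=H^2/U_0$. Both $2U_0$ and $V_0$ exceed $H^\kappa$, so their $j$-th powers are at least $R^2$. The $j$-th power of the restricted sum has the form
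\[
\sum_{n\le(2U_0)^j}\ \sum_{n'\le V_0^j}\alpha(n,n')\chi(n)\chi'(n').
\]
Here $\sum\alpha(n,n')\le(2H^2)^j$. Also $0\le\alpha(n,n')\le j^{2j/\kappa}$, because each of the at most $2j/\kappa$ prime factors of $n$ and $n'$ must be assigned to one of $j$ indices. Apply Lemma \ref{lem:LS}(i) in each variable in turn. The number of pairs in question of conductor at most $R$ is at most
\[
\frac{4(2H^2)^j\cdot(2H^2)^j\,j^{2j/\kappa}}{H^{2j(2-4\eps)}}=4\big(4j^{2/\kappa}H^{8\eps}\big)^j\le H^{9\eps j}.
\]
The same argument in one variable gives this bound for large characters. After summing over $U_0$, the total is at most $H^{10\eps j}\le R^{30\eps/\kappa}$. By \eqref{eq:eps}, this proves \eqref{eq:thin}.

\medskip\noindent\textbf{Step 2 : the choice of $D$.}
Let $k$ be as in the statement. Every $D\in\mathcal D$ is coprime to $2\delta k_1$. Consider
\[
\mathcal N=\sum_{D\in\mathcal D}\ \prod_{p\mid D}\Big(1+\leg{\delta k_1}{p}\Big)\prod_{p\mid k_1}\Big(1+\leg{-D}{p}\Big)
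=\sum_{dd'=k_1}\ \sum_{UV\in\mathcal D}\leg{\delta k_1}{U}\leg{-UV}{d}.
\]
Write $\sigma_d=(\frac{-1}d)$. By quadratic reciprocity the last summand is $\sigma_d\chi_d(U)\chi_d'(V)$, where $\chi_d'=(\frac\cdot d)$ and $\chi_d$ is the primitive character attached to $\Q(\sqrt{\sigma_d\delta d'})$. The conductor of $\chi_d$ is $d'$ times a divisor of $\Delta$. Hence
\[
\mathcal N=\sum_{dd'=k_1}\sigma_d\big(\Sigma(\chi'_d)+\Sigma(\chi_d)+\Sigma(\chi_d,\chi_d')\big).
\]
We have $\Sigma(\chi_1')=|\mathcal D|$. Since $D\equiv3\bmod4$, \eqref{eq:split} gives $\sigma_{k_1}\chi_{k_1}(D)=(\frac\delta D)=(\frac{-D}\delta)=1$, and so $\sigma_{k_1}\Sigma(\chi_{k_1})=|\mathcal D|$ as well. In every other term, the conductor is a divisor of $\Delta$ times a divisor of $k_1$ that exceeds $1$. These characters and pairs are not large, and therefore
\[
\mathcal N\ge2H^{2-\eps}-3\cdot2^{\omega(k_1)}H^{2-3\eps}>0 .
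\]

\medskip\noindent\textbf{Step 3 : the representation.}
Take a $D$ that contributes to $\mathcal N$. All primes dividing $\delta k_1$ split in $\Q(\sqrt{-D})$, so there is an ideal $\mathfrak a$ of norm $\delta k_1$. Moreover $(\frac{\delta k_1}p)=1$ for all $p\mid D$, so $\mathfrak a$ lies in the principal genus. By Gauss's theorem its class is a square; see \cite[Sections 3 and 7]{Cox}. Lemma \ref{lem:W} gives an ideal $\mathfrak w$ of norm $W^2$ in the inverse class. The ideal $k_2\mathfrak{aw}$ then has a generator $(X_0+Y_0\sqrt{-D})/2$, and we take norms.
\end{proof}

\section{The Cubic Congruence : Initial Steps}\label{sec:cong1}
We now choose the weight $c$. Put
\[
N'=N-2Sf(\xi),\qquad m_0=(q_0-B_1)/A_1 .
\]
The rational number $N'$ is asymptotic to $N$, and its denominator divides $6A_1^3$. If $p\nmid\Delta$ divides $A_1m+B_1$, then $m\equiv\xi\bmod p$, and so $N-2Sf(m)\equiv N'\bmod p$.

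\begin{lem}\label{lem:c}
There are an integer $z_0$ and a positive integer $c=c_0c_1$, where $c_0\mid M$, $c_1\le Me^{\lambda^2}$, and $c_1$ has no prime factor $p\le2y$, such that the following hold with $M_1=6M/c_0$.
\begin{enumerate}
\item[(i)] If $z\equiv z_0\bmod M_1$ and $m\equiv m_0\bmod12gq_0$, then $M\mid N-cf(z)-2Sf(m)$. Also $f'(z_0)\not\equiv0\bmod p$ whenever $p\mid M$ and $p\nmid\Delta$.
\item[(ii)] The polynomial $cf(z)-N'$ is irreducible over $\Q$.
\item[(iii)] This polynomial has three distinct roots modulo $\gg y/(\lambda\log N)$ primes $p\equiv1\bmod\Delta$ in $(y,y+y/\log N]$.
\end{enumerate}
\end{lem}
\begin{proof}
If $p\nmid\Delta$, then $p\ge7$ and $ff'$ has at most five roots modulo $p$. Since $f$ is primitive, the Chinese Remainder Theorem gives $z_0$ with $\gcd(f(z_0),M)=1$ that satisfies the condition on $f'(z_0)$. Let $N_1=N-2Sf(m_0)$ and $c_0=\gcd(N_1,M)$. We require $c_1$ to lie in the reduced class
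\begin{equation}\label{eq:class}
c_1\equiv(N_1/c_0)\,\overline{f(z_0)}\bmod M/c_0 .
\end{equation}
Then $cf(z_0)\equiv N_1\bmod M$, and (i) follows because $6f\in\Z[x]$.

Let $\mathcal P$ be the set of primes $p\equiv1\bmod\Delta$ in $(y,y+y/\log N]$ with $N'\not\equiv0\bmod p$. Lemma \ref{lem:primes}(ii) gives $|\mathcal P|\gg y/(\lambda\log N)$. Let $p\in\mathcal P$. After affine changes of the variable and of the value, $f$ becomes $x^3+\beta x$ over $\F_p$. As $p\equiv1\bmod3$, the equation $x^2+xx'+x'^2=-\beta$ has at least $p-1$ solutions. For all but six of them, $x$, $x'$ and $-x-x'$ are distinct points with a common value. Thus at least $p/6-O(1)$ nonzero values are taken three times by $f$. Consequently some nonzero value is not taken at all.

Fix $p^*\in\mathcal P$. We also require $c_1$ to lie in a nonzero class modulo $p^*$ for which $N'/c$ is not a value of $f$ modulo $p^*$. This ensures (ii).

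Choose $c_1$ uniformly among the positive integers up to $Me^{\lambda^2}$ that satisfy both congruences and have no prime factor $p\le2y$. For $p\in\mathcal P\setminus\{p^*\}$, apply Lemma \ref{lem:FL} with $\zeta=2y$ and $\zeta^\sigma=e^{\lambda^2/2}$ in each nonzero class modulo $p$. Here $\sigma\to\infty$ and $r_d=O(1)$, so each class has probability $(1+o(1))/(p-1)$. Hence $f(z)\equiv N'/c\bmod p$ has three distinct roots with probability at least $1/7$. Some choice of $c_1$ therefore satisfies (iii).
\end{proof}

From the primes in (iii), select disjoint sets $\mathcal P_0,\mathcal P_1,\dots,\mathcal P_r$ of a common size $n_0\ge y^{1-\eps}$. This is possible since $y^\eps\sim(\log N)^5$. Fix $W$, $\mathcal D$ and $\mathcal E$ by applying Lemmas \ref{lem:W} and \ref{lem:criterion} to $\mathcal P_0$.

A \emph{tuple} will mean an element $\bp=(p_1,\dots,p_r)$ of $\mathcal P_1\times\dots\times\mathcal P_r$. To it we attach
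\[
P=p_1\cdots p_r,\qquad q=q_0WP,\qquad m=(q-B_1)/A_1 .
\]
Since $WP\equiv1\bmod\Delta$, the number $m$ is an integer congruent to $m_0$ modulo $12gq_0$. Since $r+t=o(\log N)$, we have $P\sim y^r$, $WP\sim Q$ and $m\sim m^*$.

Put $M_2=M_1W^3$, and note that $cM_2=\exp(\lambda^{O(1)})$. By Lemma \ref{lem:c} and Hensel's lemma, for each tuple there is a class $z_1\bmod M_2$ with $z_1\equiv z_0\bmod M_1$ on which $MW^3$ divides $N-cf(z)-2Sf(m)$. Fix such a class. Let $Z=y^r/c$, and let $\mathcal Z(\bp)$ be the set of integers $0<z\le Z$ such that
\begin{equation}\label{eq:z}
z\equiv z_1\bmod M_2,\qquad cf(z)\equiv N'\bmod P .
\end{equation}
For every $z$ satisfying \eqref{eq:z}, the \emph{cofactor}
\begin{equation}\label{eq:K}
K(z)=\frac{N-cf(z)-2Sf(m)}{MW^3P}
\end{equation}
is an integer. By \eqref{eq:Q} we have $2Sf(m)\sim2N/3$, while $cf(z)\ll y^{3r}\ll N/S$ for $0<z\le Z$. Thus
\begin{equation}\label{eq:third}
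N-cf(z)-2Sf(m)\sim N/3\qquad(z\in\mathcal Z(\bp)),
\end{equation}
and in particular $1\le K(z)\le N$. The expected size of $\mathcal Z(\bp)$ is
\begin{equation}\label{eq:X}
\mathcal X=\frac{3^rZ}{PM_2}\sim\frac{3^r}{cM_2}=3^rL^{o(1)} .
\end{equation}

\section{The Cubic Congruence : Equidistribution of Roots}\label{sec:cong2}
We show that $\mathcal Z(\bp)$ is well distributed in progressions for almost all tuples. For $p$ in one of the sets $\mathcal P_i$, let $\rho_p(x)$ be the average of $e(x\nu/p)$ over the three roots $\nu$ of $cf-N'$ modulo $p$. By Parseval's identity,
\begin{equation}\label{eq:parseval}
\frac1{p-1}\sum_{x\in\F_p^\times}|\rho_p(x)|^2=\frac{p/3-1}{p-1}\le\frac13 .
\end{equation}

\begin{lem}\label{lem:weyl}
For all but $o(n_0^r)$ tuples, we have
\begin{equation}\label{eq:weyl}
\Theta(h,n):=\prod_{\substack{i\le r/3\\p_i\nmid hn}}\big|\rho_{p_i}\big(h\,\overline{nP/p_i}\,\big)\big|\le\frac1L
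\end{equation}
for all positive integers $h\le L^2$ and $n\le L$.
\end{lem}
\begin{proof}
Choose the tuple uniformly at random. Let $I=\{i:i\le r/3\}$, let $J$ be its complement, and write $P_T=\prod_{i\in T}p_i$. Denote by $\E_J$ the average over the primes indexed by $J$, and put
\[
\Xi=\sum_{\chi\bmod P_I}|\E_J\chi(P_J)|^2 .
\]
We first bound $\E\,\Xi$. A nonprincipal character modulo $P_I$ is induced by a primitive character modulo $P_T$, for some $T\subset I$ of size $j\ge1$. Choose $J'\subset J$ of size $2j$. By independence, $|\E_J\chi(P_J)|\le|\E_J\chi(P_{J'})|$. The integer $P_{J'}$ is uniformly distributed on $n_0^{2j}$ distinct integers up to $(2y)^{2j}$, and $P_T$ is uniformly distributed on $n_0^j$ distinct integers up to $(2y)^j$. By Lemma \ref{lem:LS}(i), the contribution of $T$ to $\E\,\Xi$ is at most $2(2y)^{2j}n_0^{-3j}$. Hence
\[
\E\,\Xi\le1+2\sum_{j\ge1}\big(4ry^2n_0^{-3}\big)^j\le2 .
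\]

Now fix $h$, $n$ and the primes indexed by $I$. Then $\Theta(h,n)$ is a function of the reduced class $P_J\bmod P_I$. The density of this class with respect to the uniform measure has mean square $\Xi$. At most $3\log L/\log y=o(r)$ of the $p_i$ divide $hn$. So, by \eqref{eq:parseval} and the Chinese Remainder Theorem, the uniform mean square of $\Theta(h,n)$ is at most $3^{-r/3+o(r)}$. The Cauchy--Schwarz inequality gives
\[
\E\,\Theta(h,n)\le(\E\,\Xi)^{1/2}\,3^{-r/6+o(r)}\le e^{-r/6}=L^{-5}.
\]
Thus \eqref{eq:weyl} fails with probability at most $L^{-4}$ for each of the at most $L^3$ pairs $(h,n)$.
\end{proof}

For a fixed tuple and a periodic set $\mathcal U$ of integers, let $\PP(\mathcal U)$ denote the relative density of $\mathcal U$ among all integers that satisfy \eqref{eq:z}.

\begin{lem}\label{lem:equi}
Suppose that $\bp$ satisfies \eqref{eq:weyl}. Let $n\le L$ be a multiple of $M_2$, and let $\mathcal U$ be a union of classes modulo $n$. Then
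\[
|\mathcal Z(\bp)\cap\mathcal U|=\mathcal X\,\PP(\mathcal U)+O\big(n\mathcal XL^{-1+o(1)}\big).
\]
\end{lem}
\begin{proof}
It suffices to treat one class $z_2\bmod n$ that is compatible with \eqref{eq:z}, with an error $O(\mathcal XL^{-1+o(1)})$. Put $G=\gcd(n,P)$ and $P'=P/G$, so that $\gcd(n,P')=1$. The class has relative density $M_2G/(3^{\omega(G)}n)$.

Write $z=z_2+nx$. Then $x$ runs over an interval of length $Z/n\le P'$. The remaining condition is $x\equiv\bar n(\nu-z_2)\bmod P'$, where $\nu$ is one of the $3^{\omega(P')}$ roots of $cf-N'$ modulo $P'$. For $1\le h\le L$, the average of $e(h\bar n\nu/P')$ over these roots has absolute value
\[
\prod_{p_i\mid P'}\big|\rho_{p_i}\big(h\,\overline{nP'/p_i}\,\big)\big|=\prod_{p_i\mid P'}\big|\rho_{p_i}\big(hG\,\overline{nP/p_i}\,\big)\big|\le\Theta(hG,n)\le\frac1L .
\]
By the Erd\H{o}s--Tur\'an inequality, the number of admissible $x$ is
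\[
3^{\omega(P')}\Big(\frac{Z}{nP'}+O\Big(\frac{\log L}{L}\Big)\Big)=\mathcal X\,\frac{M_2G}{3^{\omega(G)}n}+O\big(3^rL^{-1}\log L\big).
\]
The lemma follows from \eqref{eq:X}.
\end{proof}

\section{The Cubic Congruence : Divisors of the Cofactor}\label{sec:cong3}
\subsection{Local Densities}
Call a tuple \emph{good} if it satisfies \eqref{eq:weyl} and
\begin{equation}\label{eq:coprime}
\gcd\big(c_1,\,N-2Sf(m)\big)=1 .
\end{equation}

\begin{lem}\label{lem:local}
All but $o(n_0^r)$ tuples are good. For a good tuple, the residues $K(z)\bmod p$ with $p\nmid\Delta$ are independent under $\PP$, and each depends only on $z\bmod M_2p^2$. If $p\mid c_1$, the residue is never zero. Otherwise it is distributed as the value of a polynomial of degree $1$ or $3$ over $\F_p$ at a uniform point. In particular,
\[
\varrho(p):=\PP\big(p\mid K(z)\big)\le3/p\qquad(p\nmid\Delta).
\]
\end{lem}
\begin{proof}
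Let $p\mid c_1$, so that $p>2y$. For fixed $p_2,\dots,p_r$, the quantity $N-2Sf(m)$ is a polynomial in $p_1$ of degree three modulo $p$. It vanishes modulo $p$ for at most three values of $p_1$. So \eqref{eq:coprime} fails for a proportion at most $3\omega(c_1)/n_0=o(1)$ of the tuples. Together with Lemma \ref{lem:weyl}, this proves the first assertion. The assertion for $p\mid c_1$ follows from \eqref{eq:coprime}.

The residue $K(z)\bmod p$ depends only on the image of $z$ in $\Z_p$, which gives independence. For $p\nmid\Delta c_1$ there are three cases, and in each the period can be read off.

\medskip\noindent\textbf{Case 1 : $p\nmid MWP$.} Here $z$ is uniform modulo $p$, and $K$ is a cubic modulo $p$.

\medskip\noindent\textbf{Case 2 : $p\mid WP$.} Let $p^i\,\|\,W^3P$. The integer $z$ lies in one of at most three classes $\nu\bmod p^i$, and $cf'(\nu)$ is a $p$-adic unit. On each class, $K(\nu+p^ix)$ has degree one in $x$ modulo $p$.

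\medskip\noindent\textbf{Case 3 : $p\mid M$.} Let $p^i\,\|\,M/c_0$ with $i\ge0$, and write $z=z_0+p^ix$. Up to an additive constant and a unit factor, $K(z)$ equals $(f(z)-f(z_0))/p^i$. Modulo $p$ this is a cubic if $i=0$. If $i\ge1$, it has degree one by Lemma \ref{lem:c}(i).
\end{proof}

\subsection{Sieving the Cofactor}
\begin{lem}\label{lem:sieve}
For every good tuple, $K(z)$ is suitable for $\gg\mathcal X\lambda^{-3}$ elements $z\in\mathcal Z(\bp)$.
\end{lem}
\begin{proof}
Attach to the squarefree divisors $\delta$ of $\Delta$ distinct fixed primes $\pi_\delta>100$ that do not divide $\Delta$, and let $\Pi$ be their product. Let $\mathcal A$ be the set of $z\in\mathcal Z(\bp)$ such that
\begin{equation}\label{eq:nonsquare}
\leg{\delta K(z)}{\pi_\delta}=-1\qquad\text{for every squarefree }\delta\mid\Delta .
\end{equation}
The Legendre symbols of the values of a polynomial of degree $1$ or $3$ over $\F_p$ have a sum of absolute value at most $2\sqrt p$, by Hasse's theorem. So Lemma \ref{lem:local} shows that \eqref{eq:nonsquare} has probability $\gamma\gg1$.

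Let $d\le L^{1/5}$ be squarefree and coprime to $\Delta\Pi$. Lemma \ref{lem:equi}, with $n=M_2(\Pi d)^2$, gives
\begin{equation}\label{eq:level}
\#\{z\in\mathcal A:d\mid K(z)\}=\gamma\mathcal X\varrho(d)+O\big(\mathcal XL^{-1/2}\big).
\end{equation}
Let $\mathcal A^*$ consist of those $z\in\mathcal A$ for which $K(z)$ is divisible by no prime $p\le H$ with $p\nmid\Delta\Pi$. Apply Lemma \ref{lem:FL} with $\zeta=H$ and $\zeta^\sigma=L^{1/10}$. Since $\sigma\to\infty$, we obtain
\[
|\mathcal A^*|\sim\gamma\mathcal X\prod_{p\le H,\ p\nmid\Delta\Pi}(1-\varrho(p))\gg\mathcal X\lambda^{-3}.
\]
For $H<p\le L^{1/10}$, apply the same lemma to the elements of $\mathcal A$ with $p\mid K(z)$. This gives
\[
\#\{z\in\mathcal A^*:p\mid K(z)\}\le(3+o(1))|\mathcal A^*|/p+O\big(\mathcal XL^{-2/5}\big).
\]
The sum of the right side over $p$ is at most $4\lambda|\mathcal A^*|$. So, for at least half of the $z\in\mathcal A^*$, the cofactor has at most $8\lambda$ prime factors in $(H,L^{1/10}]$. By \eqref{eq:sizes}, it has at most $10\log N/\log L=(900+o(1))C_1\lambda$ larger prime factors.

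For these $z$, the squarefree part of $K(z)$ is $\delta k_1$, where $\delta\mid\Delta$ and all prime factors of $k_1$ exceed $H$. We have $2^{\omega(k_1)}\le e^{1000C_1\lambda}=H^\eps$. Finally $k_1>1$, because $\delta K(z)$ is not a square by \eqref{eq:nonsquare}.
\end{proof}

\subsection{Large Divisors}
Lemma \ref{lem:equi} covers only moduli of size $N^{o(1)}$, whereas an element of $\mathcal E$ may be as large as the cofactor. For large divisors we let the tuple vary.

\begin{lem}\label{lem:large}
Let $L^{1/10}<d\le N$, and suppose that all prime factors of $d$ exceed $H$. The number of pairs $(\bp,z)$ with $z\in\mathcal Z(\bp)$ and $d\mid K(z)$ is at most $3^rn_0^r\,d^{-1/100}$.
\end{lem}
\begin{proof}
Let $j=\lfloor\log d/(40\log y)\rfloor$, and write $P=P_1P_2$ with $P_1=p_1\cdots p_j$. Then
\[
P_1\le R:=(2y)^j=d^{1/40+o(1)},\qquad P_2\ge N^{3/10}.
\]
Fix $p_{j+1},\dots,p_r$, and fix a root $\nu\in(0,P_2]$ of $cf-N'$ modulo $P_2$. There are $(3n_0)^{r-j}$ ways to do this. As $Z\le P$, each relevant $z$ equals $\nu+P_2x$ with $0\le x<P_1$. Consider the cubic polynomial
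\[
\Phi(T,x)=6A_1^3\Big(N-cf(\nu+P_2x)-2Sf\Big(\frac{q_0WP_2T-B_1}{A_1}\Big)\Big)\in\Z[T,x].
\]
Its coefficient of $T^3$ is $-2SA(q_0WP_2)^3$, which is coprime to $d$. Let $\mathcal T$ be the set of points $(P_1,x)$ that arise from the pairs being counted. At each of them, $P_1d\mid\Phi(P_1,x)$.

Form the matrix whose rows list the ten monomials of degree at most three at the points of $\mathcal T$. Modulo $d$, the column of $T^3$ is a combination of the others. So every $10\times10$ minor is divisible by $d$. The degrees of the monomials add up to $20$, so every minor, of any order, has absolute value at most $10!\,R^{20}=d^{1/2+o(1)}$. The rank is therefore at most nine. By Cramer's rule there is a nonzero $\Psi\in\Z[T,x]$ of degree at most three that vanishes on $\mathcal T$ and has coefficients of size at most $N^{1/2+o(1)}$. After dividing by a power of $T$, we may assume that $\Psi(0,x)$ is not the zero polynomial. Then
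\begin{equation}\label{eq:both}
P_1\mid\Psi(0,x)\quad\text{and}\quad P_1\mid\Phi(0,x)\qquad\text{for all }(P_1,x)\in\mathcal T .
\end{equation}

We claim that $\Psi(0,x)$ and $\Phi(0,x)$ are coprime in $\Q[x]$. The second polynomial equals $6A_1^3(N'-cf(\nu+P_2x))$, which is an irreducible cubic by Lemma \ref{lem:c}(ii). So, if the claim failed, $\Psi(0,x)$ would be a rational multiple of $\Phi(0,x)$. Let $p\mid P_2$. Since $\nu$ is a simple root modulo $p$, the coefficients of $x$ and $x^3$ in $\Phi(0,x)$ have $p$-adic valuations $1$ and $3$. The leading coefficient of any nonzero multiple that lies in $\Z[x]$ is therefore divisible by $P_2^2\ge N^{3/5}$. This contradicts the bound for the coefficients of $\Psi$.

By \eqref{eq:both}, each $P_1$ divides the resultant of the two polynomials. This is a nonzero integer of size $N^{O(1)}$, and it has $O(\log N)$ prime factors. Hence there are at most $(O(\log N))^j\le(n_0y^{-1/2})^j$ possibilities for $(p_1,\dots,p_j)$. Each gives at most $3^j$ values of $x$. The total number of pairs is at most $3^rn_0^ry^{-j/2}=3^rn_0^rd^{-1/80+o(1)}$.
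\end{proof}

\section{Representations by Five Figurate Numbers}\label{sec:proofs}
\subsection{Proof of Theorems \ref{thm:tetra} and \ref{thm:general}}
Put $\mathcal X_0=3^r/(cM_2)$, so that $\mathcal X\sim\mathcal X_0$ for all tuples. By Lemmas \ref{lem:local} and \ref{lem:sieve}, the number of pairs $(\bp,z)$ with $\bp$ good, $z\in\mathcal Z(\bp)$ and $K(z)$ suitable is
\begin{equation}\label{eq:supply}
\gg n_0^r\mathcal X_0\lambda^{-3}.
\end{equation}
Discard a pair if the factor $k_1$ of $K(z)$ in \eqref{eq:suitable} has a divisor $d>1$ in $\mathcal E$. Such a $d$ is squarefree, and all its prime factors exceed $H$.

If $d\le L^{1/10}$, then Lemmas \ref{lem:equi} and \ref{lem:local} show that each good tuple has $\ll\mathcal X_0(3^{\omega(d)}/d+L^{-1/2})\ll\mathcal X_0d^{-1/2}$ values of $z$ with $d\mid K(z)$. For larger $d$ we use Lemma \ref{lem:large}. Summing over dyadic ranges by means of \eqref{eq:thin}, we find that the number of discarded pairs is
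\[
\ll n_0^r\mathcal X_0\sum_{\substack{d\in\mathcal E\\H<d\le L^{1/10}}}d^{-1/2}+3^rn_0^r\sum_{\substack{d\in\mathcal E\\L^{1/10}<d\le N}}d^{-1/100}
\ll n_0^r\mathcal X_0\big(H^{-1/3}+L^{-1/2000+o(1)}\big).
\]
This is smaller than \eqref{eq:supply}, so some pair $(\bp,z)$ survives.

By Lemma \ref{lem:criterion}, $4W^2K(z)=X_0^2+DY_0^2$ with $D=uv$ as in \eqref{eq:D}. Since $MW^3P=gq\cdot4SW^2$, the definition \eqref{eq:K} becomes
\[
N=cf(z)+2Sf(m)+gqS\,(X_0^2+uvY_0^2).
\]
Define $a,b,X,Y$ by \eqref{eq:ab}. Then \eqref{eq:pair} and \eqref{eq:compose} give \eqref{eq:main} with
\[
(x_1,\dots,x_5)=(m+X,\ m-X,\ m+Y,\ m-Y,\ z).
\]

It remains to check the sizes. We have $N\sim ASm^3/2$ and $gq\sim Am$, so \eqref{eq:third} gives $aX^2+bY^2\sim Sm^2/6$. By \eqref{eq:D}, both $a$ and $b$ exceed $S/3$. Hence $X^2,Y^2\le(\frac12+o(1))m^2$, and all the $x_i$ are positive. Finally, $a,b\le S$ and $c\le M^2e^{\lambda^2}$, so we may take $C=2+2/\eps$. This proves Theorem \ref{thm:general}. Theorem \ref{thm:tetra} is the case $f(x)=x(x+1)(x+2)/6$. \qed

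\subsection{Proof of Theorem \ref{thm:centered}}
Take $f(x)=(x^3-x)/6$. Then $A=g=1$ and $B=\xi=0$. With $q_0=1$ we have $m=q$, $M=4S$ and $N'=N$. Put $F(z)=cf(z)+z=C^{(c)}_z$. If $a+b=S$, then \eqref{eq:pair} gives
\[
C^{(a)}_{m+X}+C^{(a)}_{m-X}+C^{(b)}_{m+Y}+C^{(b)}_{m-Y}=2Sf(m)+4m+q\,(aX^2+bY^2).
\]
We repeat the proof with $F(z)$ in place of $cf(z)$, and with $2Sf(m)+4m$ in place of $2Sf(m)$. Sections \ref{sec:forms1} and \ref{sec:forms2} are unaffected. Section \ref{sec:cong2} uses only the existence of three roots modulo each $p_i$. The new terms are $o(N)$, so \eqref{eq:third} still holds. In Lemma \ref{lem:large}, the coefficient of $T^3$ is unchanged and $\Phi(0,x)=6(N-F(\nu+P_2x))$, so the same proof applies. It remains to supply Lemmas \ref{lem:c} and \ref{lem:local}.

Take $c=6Mc_1$ and $M_1=M$, and drop the condition \eqref{eq:class}. Then $F\in\Z[z]$, and $F(z)\equiv z$ coefficientwise modulo $Mc_1$. For each tuple, the numerator of the cofactor is divisible by $M$ on the class $z\equiv N-2Sf(m)-4m\bmod M$. We use this class in place of $z_0$ when choosing $z_1$. If $p\mid Mc_1$, then $F'\equiv1\bmod p$, and so the cofactor is uniformly distributed modulo $p$. This replaces Case 3 and the case $p\mid c_1$ of Lemma \ref{lem:local}, and \eqref{eq:coprime} is no longer needed.

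For parts (ii) and (iii) of Lemma \ref{lem:c}, restrict $\mathcal P$ to primes $p\nmid N^3-N$. The congruence $F(z)\equiv N\bmod p$ reads $z^3+(6/c-1)z-6N/c=0$. Three distinct nonzero elements $x$, $x'$ and $-x-x'$ of $\F_p$ are its roots for some $c\neq0$ precisely when
\begin{equation}\label{eq:curve}
xx'(x+x')=N(x^2+xx'+x'^2-1),
\end{equation}
and then $c$ is unique. If this cubic curve contained a line over $\overline{\F}_p$, its points at infinity would force one of $x$, $x'$, $-x-x'$ to be constant on that line. By symmetry we may suppose that $x=\tau$. Then
\[
(\tau-N)x'^2+\tau(\tau-N)x'-N(\tau^2-1)
\]
vanishes identically, which gives $p\mid N^3-N$. So \eqref{eq:curve} is absolutely irreducible, and it has $p+O(\sqrt p)$ points by the Hasse--Weil bound. Thus $F-N$ has three distinct roots for $p/6+O(\sqrt p)$ values $c\in\F_p^\times$. Each $z\in\F_p$ is a root for at most one $c$, so there is also a $c\in\F_p^\times$ for which $F-N$ has no root. With these two facts, $c_1$ is chosen exactly as in Lemma \ref{lem:c}. The orders $a,b,c$ lie between $S/3$ and $6M^2e^{\lambda^2}$, and the theorem follows. \qed

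\begin{rem}\label{rem:weights}
The weights play two different roles. The weight $c$ makes the cubic congruence soluble modulo $M$ and provides the primes at which it has three roots. The weights $a$ and $b$ let the discriminant move while the cofactor stays fixed. When $a=b=1$, one can still change the discriminant by giving the two pairs different centers, but the cofactor then changes too, and Lemma \ref{lem:criterion} does not apply. A proof of Conjecture \ref{conj:pollock} for large $N$ along these lines would have to overcome both difficulties.
\end{rem}

\begin{thebibliography}{99}
\bibitem{BDSZ} D. Basak, A. Dong, K. Saettone and A. Zaharescu, \emph{Representations as sums of icosahedral and dodecahedral numbers: proof of Pollock's conjectures}, arXiv:2608.08019.
\bibitem{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.
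\bibitem{BF} J. Bourgain and E. Fuchs, \emph{On representation of integers by binary quadratic forms}, arXiv:1105.3698.
\bibitem{Brady} Z. E. Brady, \emph{Sums of seven octahedral numbers}, J. Lond. Math. Soc. (2) \textbf{93} (2016), 244--272.
\bibitem{ChouDeng} C.-C. Chou and Y. Deng, \emph{Decomposing 40 billion integers by four tetrahedral numbers}, Math. Comp. \textbf{66} (1997), 893--901.
\bibitem{Cox} D. A. Cox, \emph{Primes of the Form $x^2+ny^2$}, Wiley, 1989.
\bibitem{Deza} E. Deza and M. M. Deza, \emph{Figurate Numbers}, World Scientific, 2012.
\bibitem{DK} W. Duke and E. Kowalski, \emph{A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations}, Invent. Math. \textbf{139} (2000), 1--39.
\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, \emph{Probabilistic methods in group theory}, J. Analyse Math. \textbf{14} (1965), 127--138.
\bibitem{GS} B. Green and K. Soundararajan, \emph{Covering integers by $x^2+dy^2$}, arXiv:2401.04817.
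\bibitem{HB} D. R. Heath-Brown, \emph{Ternary quadratic forms and sums of three square-full numbers}, S\'eminaire de Th\'eorie des Nombres, Paris 1986--87, Birkh\"auser, 1988, 137--163.
\bibitem{Hooley} C. Hooley, \emph{On the distribution of the roots of polynomial congruences}, Mathematika \textbf{11} (1964), 39--49.
\bibitem{Hua} L.-K. Hua, \emph{On Waring's problem with cubic polynomial summands}, J. Indian Math. Soc. (N.S.) \textbf{4} (1940), 127--135.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem{KS} E. Kowalski and K. Soundararajan, \emph{Equidistribution from the Chinese Remainder Theorem}, arXiv:2003.12965.
\bibitem{Linnik42} Yu. V. Linnik, \emph{A remark on the least quadratic non-residue}, Dokl. Akad. Nauk SSSR \textbf{36} (1942), 119--120.
\bibitem{Linnik43} Yu. V. Linnik, \emph{On the representation of large numbers as sums of seven cubes}, Mat. Sb. \textbf{12} (1943), 218--224.
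\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I: Classical Theory}, Cambridge Univ. Press, 2007.
\bibitem{Pollock} F. Pollock, \emph{On the extension of the principle of Fermat's theorem of the polygonal numbers to the higher orders of series whose ultimate differences are constant}, Proc. Roy. Soc. London \textbf{5} (1843--1850), 922--924.
\bibitem{Prachar} K. Prachar, \emph{Primzahlverteilung}, Springer, 1957.
\bibitem{SV} K. Soundararajan and J. C. C. Vargas, \emph{The least quadratic residue and integers represented by quadratic forms}, arXiv:2607.29566.
\bibitem{Watson} G. L. Watson, \emph{Sums of eight values of a cubic polynomial}, J. London Math. Soc. \textbf{27} (1952), 217--224.
\end{thebibliography}
\end{document}
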